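\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{When Are Measures of Choice Difficulty Unrelated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers, Masatlioglu, Natenzon and Raymond show by example that choice randomness, confidence and expected payoff can rank two experiments differently. We determine in which symmetric binary choice environments these measures are unrelated. With four or more states, whatever the prior and the utilities, any three strict rankings of any finite number of experiments occur together, and the payoff ranking can be taken to be a Blackwell ranking. This holds even in tasks that pay only for correctness, and it fails in every environment with fewer states. When the stakes are not all equal, the experiments can be taken to be $1,2,\dots,n$ independent draws from a single experiment. We also settle their conjecture that repeating an experiment cannot lower confidence in both options in all states. It is true with two states and false in every other environment.
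\end{abstract}

\maketitle

\section{Introduction}

Experimenters often judge how hard a decision is from how inconsistently subjects choose and from how sure they say they are. \citet{CMNR}, henceforth CMNR, study what these observations reveal about a Bayesian decision maker (DM) who sees a signal and then picks one of two options. They order experiments by randomness, by confidence, and by expected payoff. Their first main result (their Proposition 1) is that agreement between two of these orders does not determine the third. Each part is proved with a pair of experiments in a particular environment, and the examples that set confidence against payoffs use very unequal stakes.

A researcher who has a given task in mind needs to know more. The measures might still be linked when the stakes are similar across states, or when information improves only through additional sampling. There might also be restrictions that appear once three or more treatments are compared. We show that, outside the smallest environments, none of these considerations restores the link.

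We have four results. The first is a classification that depends only on the number of states. With at least four states, any three strict rankings of any finite number of experiments arise as the rankings by randomness, confidence and payoff. Randomness and confidence are ranked strictly in every state, and each gain in payoff is a gain in Blackwell informativeness. With three states, every pattern occurs for two experiments, but there is a pattern for three experiments that never occurs. With two states, the only restriction is that confidence must agree with payoffs.

The second result concerns repeated sampling. Suppose the stakes take two different nonzero values, however close. Then there is a single experiment for which randomness and confidence follow any two prescribed rankings as the sample size goes from $1$ to $n$. This holds both state by state and on average.

The third result settles a conjecture of CMNR, that repetition cannot reduce confidence in both options in all states. The conjecture holds with two states. In every other environment, a second draw from a suitable experiment lowers all of these confidences.

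The fourth result is positive. It identifies exactly the payoff structures under which averaged measures of confidence reveal payoffs.

CMNR trace their negative result to the fact that payoffs are cardinal while confidence and randomness are ordinal. Our classification shows that there is a second source of disagreement, since it also covers tasks in which every correct answer earns the same prize. Confidence is measured conditional on a choice, and better information changes which trials lead to that choice.

Section \ref{sec:lit} discusses earlier work. Section \ref{sec:main} gives the definitions, states the classification, and proves the restrictions that hold with few states. Section \ref{sec:rep} treats repeated experiments and the conjecture. Section \ref{sec:chain} completes the classification. Section \ref{sec:payoff} gives the conditions on payoffs, and Section \ref{sec:con} concludes.

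\section{Literature Review}\label{sec:lit}

The model and the orders are those of CMNR, who build on \citet{Blackwell} and are motivated by empirical work such as \citet{EnkeGraeber}. Besides their Proposition 1, they show that their examples can be read with the Blackwell order in place of payoffs, and that repetition can lower confidence in one of the two options (their Proposition 6). The conjecture appears in a footnote to the proof of the latter. Their positive results restrict either the experiments (Proposition 2), the numbers of states and signals (Proposition 7), or the payoffs (Proposition 8). Section \ref{sec:payoff} turns the links between confidence and payoffs in the last two into characterizations.

A related literature asks how expected beliefs respond to information. The expected posterior probability of an event, conditional on that event, rises with more data \citep{FrancetichKreps}; \citet{KLS} give a related theorem for Blackwell improvements. \citet{HartRinott} show that with three parameter values, the expected posterior probability of a false value can rise and fall many times as the sample grows. That is the closest precedent we know for our results on repetition. Our statistic also conditions on the choice made, and we prescribe its entire ranking in all states at once, including the states in which the choice is correct. In cognitive science, \citet{HSK} derive properties of Bayesian confidence, including its calibration, and \citet{AdlerMa} show that some of the proposed properties depend on distributional assumptions.

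Several of our methods have precedents. Obtaining arbitrary rankings by perturbing a point at which everything is tied is the approach of \citet{Saari}. Describing an experiment as a splitting of the prior is standard; see \citet{KG}. The composition effects that we use are forms of the paradox of \citet{Simpson} and of the Will Rogers phenomenon of \citet{FSW}. The work here lies in producing these effects under optimal choice, along a Blackwell chain or a sequence of independent draws, in an environment that is given in advance.

\section{Ranking Experiments by Difficulty}\label{sec:main}

\subsection{Definitions}

There are two options, $x$ and $y$. An \emph{environment} consists of a finite set of states $\Omega$, a prior $\pi$ with full support, and a utility function $u$ whose gap $d(\omega)=u(x,\omega)-u(y,\omega)$ is not identically zero. A state with $d(\omega)=0$ is a \emph{tie state}. As in CMNR, the options are ex ante symmetric: there is an involution $\omega\mapsto\bar\omega$, fixing the tie states, with $\pi(\bar\omega)=\pi(\omega)$ and $d(\bar\omega)=-d(\omega)$.\footnote{In CMNR a state is a pair of utilities and the involution swaps them. We also allow distinct states to have the same utilities, as in a task with several stimuli that pays for correct answers.} The environment has \emph{equal stakes} if $|d|$ takes only one nonzero value, which we then normalize to $1$. Every environment with two or three states has equal stakes.

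We treat functions on $\Omega$ as vectors. Products are taken coordinatewise, numbers stand for constant vectors, and $\ip{v}{w}=\sum_\omega v(\omega)w(\omega)$. A vector is \emph{symmetric} if $v(\bar\omega)=v(\omega)$ and \emph{antisymmetric} if $v(\bar\omega)=-v(\omega)$. Vectors of the two kinds are orthogonal, so $\ip{\pi}{d}=0$. Let $I_x$ and $I_y$ be the indicators of $\{d\ge0\}$ and $\{d\le0\}$, and let $p_0=\ip{\pi}{I_x}=\ip{\pi}{I_y}$. With equal stakes, $I_x-I_y=d$.

An experiment $\sigma$ has finitely many signals. We identify signal $s$ with the vector $v_s(\omega)=\pi(\omega)\sigma(s|\omega)$, so that an experiment is a finite family of nonzero nonnegative vectors with sum $\pi$. After a signal $v$, the DM chooses $x$ if $\ip{v}{d}>0$ and $y$ if $\ip{v}{d}<0$. Otherwise she tosses a fair coin. Her confidence in option $a\in\{x,y\}$ is the posterior probability that it is optimal,
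\[
p_a(v)=\ip{v}{I_a}/\ip{v}{1}.
\]
Let $\chi(a|s)$ be the probability of choosing $a$ after $s$, and put
\[
m_a=\sum_s\chi(a|s)\,v_s,\qquad k_a=\sum_s\chi(a|s)\,p_a(v_s)\,v_s .
\]
The choice probabilities, confidences and expected payoff of CMNR are then
\[
\rho_\sigma(a|\omega)=\frac{m_a(\omega)}{\pi(\omega)},\qquad
\psi_\sigma(a|\omega)=\frac{k_a(\omega)}{m_a(\omega)},\qquad
W(\sigma)=W_0+\ip{m_x}{d},
\]
where $W_0$ is the payoff without information. Write $\psi_a$ for the vector $\psi_\sigma(a|\cdot)$. The definitions give the \emph{calibration} identity
\begin{equation}\label{eq:cal}
\ip{k_a}{1}=\ip{m_a}{I_a},\qquad\text{that is,}\qquad \ip{m_a}{I_a-\psi_a}=0 .
\end{equation}
The averaged measures are the unconditional choice probability $\rho_\sigma(a)=\ip{m_a}{1}$, \emph{expected confidence} $\psi_\sigma(a)=\ip{m_a}{I_a}/\rho_\sigma(a)$, and \emph{overall confidence} $\bar\psi_\sigma=\ip{m_x}{I_x}+\ip{m_y}{I_y}$. Since $m_x+m_y=\pi$, equal stakes give
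\begin{equation}\label{eq:overall}
\bar\psi_\sigma=p_0+W(\sigma)-W_0,
\end{equation}
which is the identity behind Proposition 8 of CMNR.

We use the strict forms of their state-by-state orders. Call $\sigma$ \emph{interior} if both options are chosen with positive probability in every state, so that every $\psi_\sigma(a|\omega)$ is defined.

\begin{defn}
Let $\sigma$ and $\sigma'$ be interior. We say that $\sigma$ is \emph{strictly less random} than $\sigma'$ if $\max_a\rho_\sigma(a|\omega)>\max_a\rho_{\sigma'}(a|\omega)$ for all $\omega$. We say that $\sigma$ \emph{strictly confidence dominates} $\sigma'$ if $\psi_\sigma(a|\omega)>\psi_{\sigma'}(a|\omega)$ for all $a$ and $\omega$.
\end{defn}

A \emph{ranking} is a permutation $r=(r_1,\dots,r_n)$ of $\{1,\dots,n\}$. If we number experiments in order of payoff, three strict rankings are described by two permutations.

\begin{defn}
Interior experiments $\sigma_1,\dots,\sigma_n$ \emph{realize} the pair of rankings $(r,c)$ if
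\begin{enumerate}
\item $W(\sigma_1)<\dots<W(\sigma_n)$,
\item $\sigma_i$ is strictly less random than $\sigma_j$ whenever $r_i>r_j$, and
\item $\sigma_i$ strictly confidence dominates $\sigma_j$ whenever $c_i>c_j$.
\end{enumerate}
They form a \emph{Blackwell chain} if each $\sigma_i$ with $i<n$ is a garbling of $\sigma_{i+1}$.
\end{defn}

\subsection{Relation Between the Three Rankings}

Our main result covers every environment.

\begin{proposition}\label{prop:main}
Fix an environment.
\begin{enumerate}
\item If $|\Omega|\ge4$, then for every $n$, every pair $(r,c)$ is realized by a Blackwell chain.
\item If $|\Omega|=3$, then for $n=2$ every pair $(r,c)$ is realized by a Blackwell chain. For $n=3$, no experiments realize a pair with $c=(3,2,1)$ and $r_2=3$.
\item If $|\Omega|=2$, then $(r,c)$ is realized if and only if $c=(1,\dots,n)$. In that case it is realized by a Blackwell chain.
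\end{enumerate}
\end{proposition}

The case $n=2$ gives all three parts of Proposition 1 of CMNR, with every inequality strict, in every environment with more than two states. We prove the impossibility claims now. The constructions follow in Sections \ref{sec:rep} and \ref{sec:chain}.

When $|\Omega|\le3$, name the states $+$, $-$ and, if it is present, $0$, according to the sign of $d$. For an interior experiment $\sigma$ define the convex set
\[
\mathcal K(\sigma)=\{\mu\in\mathbb R^\Omega:\ \ip{\mu}{I_x-\psi_x}>0,\ \ \ip{\mu}{I_y-\psi_y}<0,\ \ \ip{\mu}{d}\le0\}.
\]

\begin{lemma}\label{lem:cone}
Suppose $|\Omega|\le3$.
\begin{enumerate}
\item If $\sigma'$ strictly confidence dominates $\sigma$ and $W(\sigma')\le W(\sigma)$, then $m'_x-m_x$ belongs to both $\mathcal K(\sigma)$ and $\mathcal K(\sigma')$.
\item With two states, $\mathcal K(\sigma)$ is empty. With three states, $\mu(0)$ is nonzero and has the same sign for all $\mu\in\mathcal K(\sigma)$.
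\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=m_x'-m_x$. Calibration of the two experiments gives
\[
\ip{\mu}{I_x-\psi_x}=\ip{m'_x}{\psi'_x-\psi_x}>0,\qquad
\ip{\mu}{I_x-\psi'_x}=\ip{m_x}{\psi'_x-\psi_x}>0 .
\]
The same computation applies to $m_y'-m_y=-\mu$. Also $\ip{\mu}{d}=W(\sigma')-W(\sigma)\le0$. This proves the first part.

For the second part, note that the DM chooses $x$ only if state $-$ is no more likely than state $+$, and symmetrically for $y$. So all confidences are at least $1/2$. Suppose that $\mu\in\mathcal K(\sigma)$, and that either $\mu(0)=0$ or there is no tie state. Then $\mu(+)\le\mu(-)$, and
\begin{align*}
\mu(-)\psi_x(-)&<\mu(+)(1-\psi_x(+))\le\mu(-)(1-\psi_x(+)),\\
\mu(-)(1-\psi_y(-))&<\mu(+)\psi_y(+)\le\mu(-)\psi_y(+).
\end{align*}
Because $\psi_a(+)+\psi_a(-)\ge1$, the first line forces $\mu(-)<0$ and the second forces $\mu(-)>0$. This is a contradiction. The claim about the sign of $\mu(0)$ now follows from convexity.
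\end{proof}

\begin{proof}[Proof of the impossibility claims in Proposition \ref{prop:main}]
With two states, Lemma \ref{lem:cone} shows that strict confidence dominance implies a strictly higher payoff. Hence $c=(1,\dots,n)$.

With three states and $c=(3,2,1)$, both $m_x^1-m_x^2$ and $m_x^2-m_x^3$ lie in $\mathcal K(\sigma_2)$, where superscripts index the experiments. So $\rho_{\sigma_2}(x|0)$ lies strictly between $\rho_{\sigma_1}(x|0)$ and $\rho_{\sigma_3}(x|0)$. It cannot be farther from $1/2$ than both, so $r_2\ne3$.
\end{proof}

\section{Repeated Experiments}\label{sec:rep}

Let $\sigma^t$ denote $t$ conditionally independent draws from $\sigma$. The experiments $\sigma^1,\dots,\sigma^n$ always form a Blackwell chain.

\subsection{Weak Signals}

When each draw carries little information, choice is governed by the sign of one random walk, and confidence by the values of others. We first construct a walk that lets us control each sample size separately. Given independent draws $s_1,s_2,\dots$ from a distribution $q$ and a function $F$, write $F_t=F(s_1)+\dots+F(s_t)$.

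\begin{lemma}\label{lem:walk}
For every ranking $r$, there are a full-support distribution $q$ on $S=\{0,1,\dots,n\}$ and a mean-zero function $D$ on $S$ with the following properties. Here $1\le t\le n$, $P_t=\Pr(D_t>0)$ and $V_t=\E[D_t;D_t>0]$.
\begin{enumerate}
\item $D_t$ is never zero.
\item $1/2<P_t<1$, and $P_t>P_{t'}$ whenever $r_t>r_{t'}$.
\item $V_t$, $V_t/P_t$ and $V_t/(1-P_t)$ are strictly increasing in $t$.
\item For any numbers $g_1,\dots,g_n$ there is a mean-zero function $G$ on $S$ such that $\E[G_t;D_t>0]=g_t$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\beta_t=(2n^2-r_t)/t$ and $\beta_{n+1}=0$. These numbers are strictly decreasing, because for $t<n$ we have $(2n^2-r_{t+1})/(2n^2-r_t)<1+1/(2n-1)<1+1/t$. For small $\eta>0$, let $q(0)=1-\eta\beta_1$ and $q(j)=\eta(\beta_j-\beta_{j+1})$ for $j\ge1$. Let
\[
D(0)=1,\qquad D(j)=-(j-1)-\frac1{n+1}\quad(1\le j<n),\qquad D(n)=-M,
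\]
where $M$ makes the mean zero. As $\eta\to0$ we have $M\to\infty$, so we may assume $M>n$.

A sample containing signal $n$ has $D_t<0$. A sample of zeros has $D_t=t$. In every other sample $D_t$ is not an integer. This proves (1).

If a sample has exactly one nonzero draw $j$, then $D_t<0$ if and only if $j\ge t$. Hence
\[
1-P_t=t\eta\beta_t+O(\eta^2)=\eta(2n^2-r_t)+O(\eta^2),
\]
which gives (2) for small $\eta$. Since $D_t\le t$, with equality with probability tending to one, we have $V_t\to t$. Therefore $V_t/P_t\to t$ and $\eta V_t/(1-P_t)\to1/\beta_t$, which gives (3).

For (4), put $h_0=1$ and $h_t(j)=\Pr(D(j)+D_{t-1}<0)$, where $D_0=0$. By exchangeability, the requirements on $G$ are
\[
\sum_j h_0(j)q(j)G(j)=0,\qquad \sum_j h_t(j)q(j)G(j)=-g_t/t\quad(1\le t\le n).
\]
As $\eta\to0$, the matrix $(h_t(j))_{0\le t,j\le n}$ converges to the invertible triangular matrix $(\mathbf 1\{j\ge t\})$. So it is invertible for small $\eta$, and the system can be solved for every $g$.
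\end{proof}

We now turn the walk into an experiment. Let $q$ and $D$ be as in Lemma \ref{lem:walk}. Take mean-zero functions $f_\omega$ on $S$ such that
\begin{equation}\label{eq:f}
\sum_\omega\pi(\omega)f_\omega=0,\qquad \sum_\omega\pi(\omega)d(\omega)f_\omega=D .
\end{equation}
Put $G^a=\sum_\omega\pi(\omega)I_a(\omega)f_\omega$. For small $\varepsilon>0$, define $\sigma(s|\omega)=q(s)(1+\varepsilon f_\omega(s))$.

\begin{lemma}\label{lem:expand}
As $\varepsilon\to0$, for every $t\le n$ and every $\omega$,
\begin{align*}
\rho_{\sigma^t}(x|\omega)&=P_t+O(\varepsilon),\\
W(\sigma^t)&=W_0+\varepsilon V_t+O(\varepsilon^2),\\
\psi_{\sigma^t}(x|\omega)&=p_0+\varepsilon\,\E[G^x_t\mid D_t>0]+O(\varepsilon^2),\\
\psi_{\sigma^t}(y|\omega)&=p_0+\varepsilon\,\E[G^y_t\mid D_t<0]+O(\varepsilon^2).
\end{align*}
The same expansions hold for $\rho_{\sigma^t}(x)$, $\psi_{\sigma^t}(x)$ and $\psi_{\sigma^t}(y)$.
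\end{lemma}

\begin{proof}
Write $q^t=q(s_1)\cdots q(s_t)$. The vector of the sample $(s_1,\dots,s_t)$ is
\[
v(\omega)=q^t\,\pi(\omega)\bigl(1+\varepsilon(f_\omega)_t+O(\varepsilon^2)\bigr).
\]
By \eqref{eq:f}, $\ip{v}{d}=q^t(\varepsilon D_t+O(\varepsilon^2))$ and $p_a(v)=p_0+\varepsilon G_t^a+O(\varepsilon^2)$. There are finitely many samples and $D_t\ne0$. So for small $\varepsilon$ the DM chooses $x$ exactly when $D_t>0$. In every state the sample has probability $q^t(1+O(\varepsilon))$. Summing over samples gives the expansions.
\end{proof}

For any such $f$ and small $\varepsilon$, the experiments $\sigma^1,\dots,\sigma^n$ are therefore interior, their payoffs increase strictly, and their randomness is ranked by $r$. It remains to choose $f$ so as to control confidence.

\subsection{Unequal Stakes}

\begin{proposition}\label{prop:rep}
The following are equivalent.
\begin{enumerate}
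\item The environment does not have equal stakes.
\item For every $n$ and every pair $(r,c)$, there is an experiment $\sigma$ with $n+1$ signals such that $\sigma^1,\dots,\sigma^n$ realize $(r,c)$, the numbers $\max_a\rho_{\sigma^t}(a)$ are strictly ordered by $r$, and each of $\psi_{\sigma^t}(x)$, $\psi_{\sigma^t}(y)$ and $\bar\psi_{\sigma^t}$ is strictly ordered by $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
With equal stakes, \eqref{eq:overall} rules out (2).

With unequal stakes, the restrictions of $d$ and $1$ to $\{d>0\}$ are linearly independent. So there are antisymmetric vectors $\alpha$ and $\beta$ with
\[
\ip{\pi\alpha}{d}=1,\quad\ip{\pi\alpha}{I_x}=0,\qquad \ip{\pi\beta}{d}=0,\quad\ip{\pi\beta}{I_x}=1 .
\]
Take $G$ from Lemma \ref{lem:walk} with $g_t=K^{c_t}$, and let $f_\omega=\alpha(\omega)D+\beta(\omega)G$. Then \eqref{eq:f} holds, $G^x=G$ and $G^y=-G$. By Lemma \ref{lem:expand}, the coefficients of $\varepsilon$ in confidence in $x$, confidence in $y$ and overall confidence are
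\[
\frac{K^{c_t}}{P_t},\qquad \frac{K^{c_t}}{1-P_t},\qquad 2K^{c_t}.
\]
For large $K$ all three sequences are strictly ordered by $c$. Fix such a $K$ and take $\varepsilon$ small.
\end{proof}

\subsection{Equal Stakes and the Conjecture}

With equal stakes, the same construction gives the following.

\begin{lemma}\label{lem:equal}
Suppose the stakes are equal, and let $r$ be a ranking. The pair $(r,c)$ is realized by the repetitions of an experiment with $n+1$ signals in each of the following cases:
\begin{enumerate}
\item $c=(1,\dots,n)$;
\item there is a tie state, and either $c_t=r_t$ for all $t$ or $c_t=n+1-r_t$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $f_\omega=d(\omega)D/\ip{\pi}{d^2}$. Then $G^x=D/2=-G^y$. The two confidence coefficients in Lemma \ref{lem:expand} are $V_t/(2P_t)$ and $V_t/(2(1-P_t))$, and both increase strictly.

For (2), the tie state ensures that there is a symmetric vector $\beta$ with $\ip{\pi\beta}{1}=0$ and $\ip{\pi\beta}{I_x}=\ip{\pi\beta}{I_y}=1$. Take $G$ from Lemma \ref{lem:walk} with $g_t=K$ for all $t$, and add $\beta(\omega)G$ to $f_\omega$. Now $G^x=G+D/2$ and $G^y=G-D/2$, so the coefficients are
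\[
\frac{V_t/2+K}{P_t}\qquad\text{and}\qquad\frac{V_t/2-K}{1-P_t}.
\]
For large negative $K$, both are ordered in the same way as $P_t$. For large positive $K$, both are ordered in the opposite way.
\end{proof}

In case (2), confidence is higher after one choice than after the other. Moving trials of intermediate confidence from the low group to the high group lowers both averages. This is the Will Rogers phenomenon. When $n=2$ that case covers all four pairs $(r,c)$, so Lemma \ref{lem:equal} completes the proof of parts (2) and (3) of Proposition \ref{prop:main}.

We can now settle the conjecture. The one case that needs a new construction has equal stakes and no tie states.

\begin{proposition}\label{prop:conj}
If $|\Omega|=2$, there are no $\sigma$ and $t<t'$ such that $\sigma^t$ strictly confidence dominates $\sigma^{t'}$. If $|\Omega|\ge3$, there is an experiment $\sigma$ with at most four signals such that $\sigma$ strictly confidence dominates $\sigma^2$, while $W(\sigma^2)>W(\sigma)$.
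\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:cone}, since $W(\sigma^t)\le W(\sigma^{t'})$. If the stakes are unequal or there is a tie state, the second claim follows from Proposition \ref{prop:rep} or Lemma \ref{lem:equal} with $c=(2,1)$.

Suppose then that the stakes are equal, there are no tie states, and $|\Omega|\ge4$. Partition $\Omega$ into nonempty sets $A$ and $B$, each closed under $\omega\mapsto\bar\omega$. For $0<2\gamma<\lambda<1/2$ and $0<\delta<1$, define distributions $q_A$ and $q_B$ and a function $D$ by Table \ref{tab:exp}. The mean of $D$ under $q_A$ is zero.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
Signal & $1$ & $2$ & $3$ & $4$\\
\midrule
$q_A$ & $1/2$ & $\gamma$ & $\lambda/2-\gamma$ & $(1-\lambda)/2$\\
$q_B$ & $2/3$ & $1/3$ & $0$ & $0$\\
$D$ & $1$ & $-1+\delta(1-\lambda)$ & $-1+\delta(1-\lambda)$ & $-1-\delta\lambda$\\
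\bottomrule
\end{tabular}
\medskip
\caption{The experiment for equal stakes without tie states.}\label{tab:exp}
\end{table}

Let $\sigma(s|\omega)=q_A(s)(1+\varepsilon d(\omega)D(s))$ for $\omega\in A$, and $\sigma(s|\omega)=q_B(s)$ for $\omega\in B$. For $t\in\{1,2\}$, the vector $v$ of a sample satisfies $\ip{v}{d}=\varepsilon\pi(A)q_A^tD_t$ exactly. So the DM chooses $x$ if and only if $D_t>0$. With one draw, this happens after signal $1$. With two draws, it happens after the samples $11$, $12$, $21$, $13$ and $31$. Both experiments are interior, and
\[
W(\sigma^2)-W(\sigma)=\varepsilon\pi(A)\,\delta\lambda(1-\lambda)/2>0 .
\]

Confidence in the chosen option is $\frac12+|\ip{v}{d}|/(2\ip{v}{1})$. This equals
\[
\frac12+\frac{\varepsilon}{2}\,H\,|D_t|+O(\varepsilon^2),\qquad\text{where}\quad
H=\frac{\pi(A)q_A^t}{\pi(A)q_A^t+\pi(B)q_B^t}.
\]
For $C\in\{A,B\}$, consider the mean of $H|D_t|$ under $q_C^t$, conditional on choosing $a$. Let $Z_t(a|C)$ be its limit as $\delta\to0$. It suffices to make $Z_2(a|C)<Z_1(a|C)$ in all four cases, because we can then take $\delta$ small and afterwards $\varepsilon$ small.

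In the limit, $|D_1|=1$. Also $|D_2|=0$ if exactly one draw is signal $1$, and $|D_2|=2$ otherwise. Any sample containing signal $3$ or $4$ has $H=1$. Under $q_A$, two draws lead to $x$ with probability $(1+2\lambda)/4$, and under $q_B$ with probability $8/9$. Therefore
\begin{align*}
Z_1(x|A)&=H(1), & Z_2(x|A)&=2H(11)/(1+2\lambda),\\
Z_1(x|B)&=H(1), & Z_2(x|B)&=H(11),\\
Z_1(y|A)&\ge1-2\gamma, & Z_2(y|A)&\le2/(3-2\lambda),\\
Z_1(y|B)&=H(2), & Z_2(y|B)&=2H(22).
\end{align*}
With $b=\pi(B)/\pi(A)$, we have $H(11)=1/(1+16b/9)<1/(1+4b/3)=H(1)$. This gives the inequality in the second row. It also gives the one in the first row once we fix $\lambda<1/2$ close enough to $1/2$. Since $2/(3-2\lambda)<1$, the inequality in the third row holds for small $\gamma$. So does the one in the fourth, because $H(2)=\gamma/(\gamma+b/3)$ and $H(22)=\gamma^2/(\gamma^2+b/9)$.
\end{proof}

For instance, take $\pi(A)=1/2$, $\lambda=0.4$ and $\gamma=0.02$. The four values of $Z$ fall from about $(0.429,\,0.429,\,0.962,\,0.057)$ to about $(0.400,\,0.360,\,0.908,\,0.007)$. Overall confidence does not fall, because the least confident outcome, choosing $y$ in $B$, drops from one third of the trials in $B$ to one ninth.

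\section{Blackwell Chains with Equal Stakes}\label{sec:chain}

Proposition \ref{prop:rep} proves part (1) of Proposition \ref{prop:main} for unequal stakes. In this section the stakes are equal and $|\Omega|\ge4$. We build the chain by repeatedly splitting the signals of a base experiment. The base is chosen so that, to first order, randomness and confidence can each be moved in either direction while information increases.

\subsection{Splitting Signals}

Call a vector \emph{$a$-decisive} if it is strictly positive and makes $a$ the unique optimal choice. Let $v$ be $a$-decisive, and let $h$ satisfy $\ip{h}{1}=0<\ip{h}{I_a}$. To \emph{split $v$ by $h$} is to replace it with the two vectors
\[
v^\pm=\frac v2\pm\frac h2\sqrt{\frac{\ip{v}{1}}{\ip{h}{I_a}}}\,.
\]
We have $p_a(v^\pm)=p_a(v)\pm\sqrt{\ip{h}{I_a}/\ip{v}{1}}$, and hence
\begin{equation}\label{eq:split}
p_a(v^+)v^++p_a(v^-)v^-=p_a(v)v+h .
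\end{equation}
If both pieces are $a$-decisive, the split leaves $m_a$ unchanged and adds $h$ to $k_a$. This is always so when we split by $\delta h$ with $\delta>0$ small, since the pieces are then $v/2+O(\sqrt\delta)$.

\begin{defn}
Let $(m,\psi_x,\psi_y)$ be a triple of vectors, and put $m_x=m$ and $m_y=\pi-m$. The triple is \emph{regular} if, for each $a$, the following hold: $\ip{m_a}{I_a-\psi_a}=0$; the vector $m_a$ is $a$-decisive; $h=m_a(\psi_a-p_a(m_a))$ satisfies $\ip{h}{I_a}>0$; and splitting $m_a$ by $h$ gives two $a$-decisive pieces.
\end{defn}

The first condition is calibration, and it implies $\ip{h}{1}=0$. The other conditions are open, so they survive small perturbations that preserve calibration. By \eqref{eq:split}, a regular triple is generated by an experiment with four decisive signals. In particular $\psi_a>1/2$ in every state.

Fix two symmetric, strictly positive vectors $b_1$ and $b_2$. Each leaves the DM indifferent, with confidence $p_j=p_x(b_j)=p_y(b_j)$. Without tie states, $p_1=p_2=1/2$. With a tie state, $p_j$ can be any number in $(1/2,1)$, and we choose $p_1\neq p_2$, both below $3/4$. Put $J_a=(p_1+p_2)I_a-(p_1^2+p_2^2)/2$. Given a regular triple, define the linear functionals
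\[
L_a(\mu)=\ip{\mu}{I_a-\psi_a},\qquad Q_x(\mu)=\ip{\mu}{I_x\psi_x-J_x},\qquad Q_y(\mu)=-\ip{\mu}{I_y\psi_y-J_y}.
\]
Let $\mathcal Q=\{Q_x,Q_y\}$ if there are no tie states, and $\mathcal Q=\{Q_x+Q_y\}$ otherwise.

Here $\mu$ stands for a change in $m_x$. The equations $L_a(\mu)=0$ say that calibration allows this change at constant confidence. Positivity of $\ip{\mu}{d}$ and of the functionals in $\mathcal Q$ will ensure that it can be brought about by adding information.

\begin{lemma}\label{lem:chain}
Suppose that there are a regular triple and vectors $e,z\in\ker L_x\cap\ker L_y$ such that
\begin{enumerate}
\item $\ip{e}{d}=0$, $Q(e)=0$ for all $Q\in\mathcal Q$, and $e(m-\pi/2)$ is strictly positive in every state;
\item $\ip{z}{d}>0$, and $Q(z)>0$ for all $Q\in\mathcal Q$.
\end{enumerate}
Then every pair $(r,c)$ is realized by a Blackwell chain.
\end{lemma}

\begin{proof}
\emph{Step 1: the base experiment.} For small $\zeta>0$, subtract from each pair $(m_a,m_a\psi_a)$ the contribution of the two signals $\zeta b_1$ and $\zeta b_2$, namely $\frac\zeta2(b_1+b_2,\ p_1b_1+p_2b_2)$. The remainder still satisfies \eqref{eq:cal} and the open conditions, so it is generated by two $a$-decisive signals. We obtain an experiment with six signals that generates the triple. Its signals are $\zeta b_1$, $\zeta b_2$, and two decisive signals for each option.

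\smallskip
\emph{Step 2: one refinement.} For a vector $\mu$ and a number $\phi$, put $R_a=Q_a(\mu)+\phi\ip{m_a}{I_a}$. Call $(\mu,\phi)$ \emph{admissible} if it meets three requirements. First,
\begin{equation}\label{eq:adm}
L_x(\mu)=\phi\ip{m_x}{1},\qquad L_y(\mu)=-\phi\ip{m_y}{1}.
\end{equation}
Second, $\ip{\mu}{d}>0$. Third, $R_x>0$ and $R_y>0$ if there are no tie states, and $R_x+R_y>0$ otherwise. We claim that if $(\mu,\phi)$ is admissible, then for small $\delta>0$ we can split signals so that $m_x$ changes by $\delta\mu$ and $k_a$ changes by $\delta\kappa_a+O(\delta^2)$, where
\[
\kappa_x=\psi_x\mu+\phi m_x,\qquad \kappa_y=-\psi_y\mu+\phi m_y .
\]

If there is a tie state, let $\iota$ be the indicator of one such state. Otherwise let $\iota=0$. Put $w_1=\mu/2+\lambda\iota$ and $w_2=\mu/2-\lambda\iota$, with $\lambda$ to be chosen. Replace $\zeta b_j$ with the two signals $\zeta b_j/2\pm\delta w_j$. Since $\ip{w_j}{d}>0$, the first leads to $x$ and the second to $y$. So $m_x$ changes by $\delta\mu$.

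Let $\delta\kappa'_a+O(\delta^2)$ be the resulting change in $k_a$. At any positive multiple of $b_j$, the derivative of $v\mapsto p_a(v)v$ in direction $w$ is
\[
p_jw+\frac{\ip{w}{I_a-p_j}}{\ip{b_j}{1}}\,b_j .
\]
Its inner product with $1$ is $\ip{w}{I_a}$, and its inner product with $I_a$ is $\ip{w}{2p_jI_a-p_j^2}$. Apply this with $w=w_j$ for $x$ and $w=-w_j$ for $y$, and sum over $j$. The residuals $h_a=\kappa_a-\kappa_a'$ then satisfy $\ip{h_a}{1}=0$, by \eqref{eq:adm}, and
\[
\ip{h_x}{I_x}=R_x-\Lambda,\qquad \ip{h_y}{I_y}=R_y+\Lambda,\qquad \Lambda=\lambda(p_1-p_2)(2-p_1-p_2).
\]
Without tie states, $\Lambda=0$ and both inner products are positive. With a tie state, $\Lambda$ can be any number, so we can choose $\lambda$ to make both positive. For each $a$, split one of the original $a$-decisive signals by $\delta h_a$. By \eqref{eq:split}, this proves the claim. The argument is unaffected if the six signals are all multiplied by a positive constant, with $\mu$ and $\kappa_a$ held fixed.

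\smallskip
\emph{Step 3: the chain.} Because $\psi_a>1/2$, we have $|I_x-\psi_x|<|I_y-\psi_y|$ where $d>0$, and the reverse inequality where $d<0$. So $L_x$ and $L_y$ are linearly independent, and there is $\mu^*$ such that $(\mu^*,1)$ satisfies \eqref{eq:adm}. With $r_0=c_0=0$, put
\[
\phi_i=\eta(c_i-c_{i-1}),\qquad \mu_i=K(r_i-r_{i-1})e+z+\phi_i\mu^*\qquad(1\le i\le n).
\]
The term in $e$ has no effect on admissibility, and $(z,0)$ is admissible. Hence we can fix $\eta>0$ so small that every $(\mu_i,\phi_i)$ is admissible for every $K$.

Cut each signal of the base experiment into $n$ equal pieces. This gives $n$ scaled copies of the six signals. Let $\sigma_i$ result from applying the refinement for $(\mu_j,\phi_j)$ to copy $j$, for each $j\le i$. These experiments form a Blackwell chain, and they are interior for small $\delta$. Changes in $m_a$ and $k_a$ add across copies, so
\[
m_x^i=m+\delta\,(Kr_ie+iz+\eta c_i\mu^*),\qquad
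\psi_{\sigma_i}(a|\omega)=\psi_a(\omega)+\delta\eta c_i+O(\delta^2).
\]
Take $K$ large and then $\delta$ small. In every state, $e(\omega)$ is nonzero and has the sign of $m(\omega)-\pi(\omega)/2$, so $|\rho_{\sigma_i}(x|\omega)-1/2|$ is strictly ordered by $r$. Confidence is strictly ordered by $c$. The $i$th refinement raises the payoff by $\delta\ip{\mu_i}{d}>0$.
\end{proof}

\subsection{Choosing the Base Experiment}

The next lemma is where the fourth state is needed.

\begin{lemma}\label{lem:base}
If the stakes are equal and $|\Omega|\ge4$, the hypothesis of Lemma \ref{lem:chain} holds.
\end{lemma}

\begin{proof}
For $\tau>0$, let $p=\ip{\pi+2\tau\pi d}{I_x}$. We first choose $\tau$ and a symmetric vector $e$ such that
\begin{equation}\label{eq:e}
\ip{e}{I_x-p}=\ip{e}{I_y-p}=0,\qquad \tau\pi<|e|<(\tfrac12-\tau)\pi\ \text{ in every state}.
\end{equation}
Without tie states, there are at least two pairs $\{\omega,\bar\omega\}$. We take a small symmetric $e$ with no zero entry and $\ip{e}{1}=0$, and then take $\tau$ small. With tie states, we take $e=\pi/4$ off the tie states and $e=\lambda\pi/4$ on them, where $\lambda$ solves $\ip{e}{I_x-p}=0$. As $\tau\to0$ we have $p\to p_0<1$ and $\lambda\to1$, so \eqref{eq:e} holds for small $\tau$.

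Put $m=\pi/2+\tau\pi d+e$. Then each $m_a$ is $a$-decisive, $p_a(m_a)=p\in(1/2,1)$, and $e(m-\pi/2)$ is strictly positive. Let
\begin{equation}\label{eq:start}
\psi_a=p+\theta(I_a-p).
\end{equation}
This triple is calibrated, and the vector $h$ in the definition of regularity is $\theta m_a(I_a-p)$. So the triple is regular for small $\theta>0$. Fix such a $\theta$ with $(1-\theta)p>1/2$. We now perturb the triple to obtain $z$.

\smallskip
\emph{Case 1: there is a tie state.} At least three states have $d\ge0$. So there is a nonzero vector $g$ that vanishes on $\{d<0\}$ and satisfies $\ip{m}{g}=\ip{e}{g}=0$. Add $g$ to $\psi_x$. Calibration is preserved, so the triple remains regular if $g$ is small. Now
\begin{gather*}
L_y(\mu)=(1-\theta)\ip{\mu}{I_y-p},\qquad L_x(\mu)-L_y(\mu)=\ip{\mu}{(1-\theta)d-g},\\
Q_x(\mu)+Q_y(\mu)=\bigl(p+\theta(1-p)-p_1-p_2\bigr)\ip{\mu}{d}+\ip{\mu}{g}.
\end{gather*}
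Since $\ip{e}{d}=0$, all three vanish at $e$. This gives condition (1).

The vectors $d$, $I_y-p$ and $g$ are linearly independent. The first two are independent because only $d$ vanishes at a tie state. Any combination of them that vanishes on $\{d<0\}$ is a multiple of $I_x-p-pd$. The inner product of that vector with $m$ is $-p\ip{m}{d}\ne0$, so $g$ is not such a combination. Hence there is $z$ with
\[
\ip{z}{d}=1,\qquad\ip{z}{I_y-p}=0,\qquad\ip{z}{g}=1-\theta .
\]
Then $L_x(z)=L_y(z)=0$ and $Q_x(z)+Q_y(z)=1+(1-\theta)p-p_1-p_2>0$. This gives condition (2).

\smallskip
\emph{Case 2: there are no tie states.} Here $I_x=(1+d)/2$, $I_y=(1-d)/2$ and $p=1/2+\tau$. Put $\xi_0=(1-\theta)\tau$ and $\beta=\theta/(2\xi_0)$. Then \eqref{eq:start} is the case $\xi=\xi_0$ of
\[
\psi_x=\tfrac12+\xi(1+\beta d),\qquad \psi_y=\tfrac12+\xi(1-\beta d).
\]
Let $\xi$ instead be a nonconstant symmetric vector close to $\xi_0$, with $\ip{\pi}{\xi}=\xi_0$. Replace $e$ with $e-\ip{e}{\xi}\pi/\xi_0$, also in the formula for $m$. This change is small, because the original $e$ has $\ip{e}{1}=0$, and it makes $\ip{e}{\xi}=0$. For every symmetric $\nu$,
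\[
L_x(\nu)=L_y(\nu)=-\ip{\nu}{\xi},\qquad L_x(\nu d)=-L_y(\nu d)=\ip{\nu}{\tfrac12-\beta\xi}.
\]
Thus $L_a(e)=0$ and $L_a(m_a)=-\xi_0/2+\tau(1/2-\beta\xi_0)=0$. The perturbed triple is therefore calibrated. For $\xi$ close to $\xi_0$ it is regular, and $e(m-\pi/2)$ remains strictly positive.

Since $J_a=I_a-1/4$, we also have
\[
2Q_x(\mu)=\ip{\mu}{\xi(d+\beta)}-L_x(\mu),\qquad 2Q_y(\mu)=\ip{\mu}{\xi(d-\beta)}+L_y(\mu).
\]
Both vanish at $e$, as does $\ip{e}{d}$. This gives condition (1). Because $\xi$ is not constant, there is a symmetric $\nu$ with $\ip{\nu}{\xi}=1$ and $\ip{\nu}{1}=2\beta$. Then $z=\nu d$ has $L_x(z)=L_y(z)=0$, $\ip{z}{d}=2\beta>0$ and $Q_x(z)=Q_y(z)=1/2$. This gives condition (2).
\end{proof}

Lemmas \ref{lem:chain} and \ref{lem:base} complete the proof of Proposition \ref{prop:main}.

\section{Necessary and Sufficient Conditions on Payoff Structure}\label{sec:payoff}

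By Proposition \ref{prop:main}, once there are three states, no condition on payoffs makes state-by-state confidence a reliable guide to $W$. Averaged confidence does better, and we can say exactly when. Let $\Gamma\ge1$ be the ratio of the largest to the smallest nonzero value of $|d|$.

\begin{proposition}\label{prop:payoff}
Fix an environment. In each part, the implication is required to hold for all experiments $\sigma$ and $\sigma'$.
\begin{enumerate}
\item The inequality $\bar\psi_\sigma\ge\bar\psi_{\sigma'}$ implies $W(\sigma)\ge W(\sigma')$ if and only if the stakes are equal.
\item The two inequalities $\psi_\sigma(a)\ge\psi_{\sigma'}(a)$, $a\in\{x,y\}$, together imply $W(\sigma)\ge W(\sigma')$ if and only if the stakes are equal and there are no tie states.
\item The inequality $\Gamma(1-\bar\psi_\sigma)\le1-\bar\psi_{\sigma'}$ implies $W(\sigma)\ge W(\sigma')$, and $\Gamma$ cannot be replaced with a smaller number.
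\end{enumerate}
\end{proposition}

\begin{proof}
Necessity in (1) and (2) follows from Proposition \ref{prop:rep} and from the proof of Lemma \ref{lem:equal}(2), whose expansions also apply to expected confidence. Sufficiency in (1) is \eqref{eq:overall}.

For sufficiency in (2), let $V=W(\sigma)-W_0=\ip{m_x}{d}=-\ip{m_y}{d}\ge0$. Both options are chosen with positive probability, because $\ip{\pi}{d}=0$. From $I_x=(1+d)/2$ and $I_y=(1-d)/2$ we get $\psi_\sigma(a)-1/2=V/(2\rho_\sigma(a))$. Since $\rho_\sigma(x)+\rho_\sigma(y)=1$, the value $V$ is the harmonic mean of $\psi_\sigma(x)-1/2$ and $\psi_\sigma(y)-1/2$, read as zero when both vanish. It is therefore increasing in each.

For (3), let $\ell=m_x(1-I_x)+m_y(1-I_y)$ record the probability of each state jointly with a mistake. Then $\ip{\ell}{1}=1-\bar\psi_\sigma$, and the shortfall of $W(\sigma)$ from the full-information payoff is $\ip{\ell}{|d|}$. Bounding $|d|$ by its extreme nonzero values gives the implication. Now let $0<\Gamma'<\Gamma$, and start from the experiment that reports whether $d\ge0$. Let $\sigma$ misreport a mass $\zeta$ of a state with the largest stake. Let $\sigma'$ misreport a mass $\Gamma'\zeta$ of a state with the smallest nonzero stake. For small $\zeta$ the DM follows the report. Then $\Gamma'(1-\bar\psi_\sigma)=1-\bar\psi_{\sigma'}$, but $W(\sigma)<W(\sigma')$.
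\end{proof}

Sufficiency in (1) is essentially Proposition 8 of CMNR. Their Proposition 7 contains sufficiency in (2) for two states and two signals.

\begin{rem}
Remark 2 of CMNR states that confidence dominance implies expected confidence dominance. This does not hold in general. Take the states $(1,0)$, $(0,1)$, $(2,1)$ and $(1,2)$, with any symmetric prior, and let $\sigma$ be given by Proposition \ref{prop:conj}. Then $\sigma$ strictly confidence dominates $\sigma^2$ and has a lower payoff. By Proposition \ref{prop:payoff}(2), it does not dominate $\sigma^2$ in expected confidence. Expected confidence is an average over states, but the weights in that average depend on the experiment.
\end{rem}

\section{Concluding Remarks}\label{sec:con}

\subsection{Summary}
Strict rankings by randomness, confidence and payoff place no restrictions on one another exactly when there are at least four states. Knowing that information has improved in the sense of Blackwell does not change this. Repetition can lower confidence in both options in all states exactly when there are at least three states. For applied work, finer conditioning can be the less reliable guide: in a task that pays only for correctness, overall confidence ranks payoffs correctly, even when confidence conditional on every stimulus and response ranks them in reverse.

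\subsection{Assumptions and Robustness}
Our constructions are perturbative, so the differences they produce may be small. They concern orders and say nothing about how common reversals are in data. Proposition \ref{prop:payoff}(3) shows how large a difference in overall confidence must be to exclude a reversal. The experiments that realize the rankings have no signal at which the DM is indifferent, so the constructions do not depend on the tie-breaking rule.\footnote{In Lemma \ref{lem:chain}, the copies that have not yet been refined are an exception: they contain multiples of $b_1$ and $b_2$. That lemma uses the uniform tie-breaking rule of CMNR.} Restrictions on the class of experiments, such as the aligned shifts of CMNR, remain a way to obtain positive results.

\subsection{Extensions}
We leave two questions open. With three states, we have not listed all the pairs $(r,c)$ that can be realized for $n\ge3$. With equal stakes and at least four states, every pair is realized by a Blackwell chain, but we do not know whether the chain can always consist of repetitions of one experiment.

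\end{document}
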